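\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[noadjust]{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\Expt}{\mathbb{E}}
\newcommand{\dfn}{\stackrel{\textnormal{def}}{=}}
\newcommand{\EL}{\underline{E}}
\newcommand{\EU}{\overline{E}}
\newcommand{\JL}{\underline{J}}
\newcommand{\JU}{\overline{J}}
\newcommand{\EFB}{E_{\mathrm{FB}}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title{The Gaussian Channel with Noisy Feedback:\\ The Reliability Function within a Constant Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A message is to be sent over an \textit{Additive White Gaussian Noise} (AWGN) channel with the help of an active AWGN feedback link, under expected power constraints in both directions. We determine the best error exponent to within a factor of $5/2$, at every rate $R$ below the capacity $C$ and for every pair of Signal to Noise Ratios (SNRs). Whenever the feedback link is the stronger one, our achievable exponent is at least four times that of the modulo--lattice scheme of Ben-Yishai and Shayevitz. The bounds meet at zero rate, and they show that near capacity the exponent is of order $1/\ln\frac{1}{C-R}$. We also find the exact exponent for any fixed number of messages, and prove that at high SNR the exact exponent at a positive rate is given by the solution of the asymptotic spherical code problem.
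\end{abstract}

\section{Introduction}

With a perfect feedback link, the error probability over the AWGN channel can be made to decay doubly exponentially at every rate below capacity \cite{SK}. Any Gaussian noise on that link brings the decay back to exponential \cite{KLW07,KLW11}. The best exponent $E(R)$ then depends on the feedforward SNR $S$ and on the feedback SNR $\wt S$. We study it when both terminals may code and both power constraints hold in expectation.

Ben-Yishai and Shayevitz \cite{BS15,BS17} combined Schalkwijk--Kailath iterations with modulo--lattice feedback. Their exponent $\EFB(R)$ exceeds the sphere-packing bound over a range of rates when $\Delta\dfn\wt S/S$ is large. Their work leaves open how far this is from optimal.

Here we give an achievable exponent $\EL$ and a converse bound $\EU$, both expressed as optimizations over power allocations, such that
\[
\tfrac25\,\EU(R)\le \EL(R)\le E(R)\le\EU(R)\qquad\text{for all } S,\wt S>0,\quad 0<R<C
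\]
(Theorems~\ref{thm:ach} and~\ref{thm:main}). For $\Delta\ge1$ we have $\EL\ge4\EFB$ at every rate, and in the numerical example of \cite{BS15} the gain is about two orders of magnitude. At the two ends of the rate interval, $E(0^+)=S+\wt S$ and $E(R)=\Theta(1/\ln\frac1{C-R})$. We do not find $E(R)$ exactly in between. Theorem~\ref{thm:sphere} shows that doing so would determine the asymptotically optimal minimum distance of spherical codes, which is a long-standing open problem.

The closest earlier results are as follows. For two messages, Kim, Lapidoth and Weissman \cite{KLW11} achieved the exponent $2(S+\wt S)$ and proved a larger upper bound. Palacio-Baus and Devroye \cite{PD} achieved $\frac{M}{M-1}(S+\wt S)$ for $M$ messages. Theorem~\ref{thm:M} shows that these values are optimal. At positive rates, concatenated schemes were studied in \cite{CL,BS17}, and \cite{KLW07} used detection and retransmission over \textit{passive} feedback to obtain an exponent inversely proportional to the feedback noise variance. By Remark~\ref{rem:passive}, every passive scheme has exponent $O(C-R)$ near capacity.

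Several of our ingredients are borrowed. Rare high-power retransmissions appear in \cite{KLW07,GN,KLW11}, the echo of a tentative decision in \cite{KLW11}, erasure decoding in \cite{Forney}, and tree-like codes on a noisy feedback link in \cite{DS}. Like the converse in \cite{KLW11}, ours gives the two terminals observations that belong to different messages, which is the cut-and-paste principle of communication complexity \cite{BJKS}. The new step there is a volume-preserving coupling of the two executions.

\section{Preliminaries}

Rates are in nats. We put $C(P)\dfn\frac12\ln(1+P)$ and $I(s)\dfn-\frac12\ln(1-s)$, with $I(1)=\infty$. The standard Gaussian density in any dimension is denoted by $\phi$, and $a^+=\max\{a,0\}$.

\subsection{Random Points on the Sphere}
Let $u$ be uniform on the unit sphere of $\mathbb R^n$, $n\ge4$, and let $(\rho,\zeta)$ be its coordinates along two fixed orthonormal vectors. Their density on the unit disk is
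\begin{equation}\label{eq:density}
\tfrac{n-2}{2\pi}\,e^{-(n-4)I(\rho^2+\zeta^2)} .
\end{equation}
Hence $I(\rho^2+\zeta^2)$ is exponentially distributed with mean $1/(n-2)$. By the Chernoff bound, a sum $\Sigma$ of at most $m$ independent variables, each distributed as $I(\rho^2+\zeta^2)$ or as the smaller $I(\rho^2)$, satisfies
\begin{equation}\label{eq:tail}
\Pr(\Sigma>b)\le n^m e^{-(n-3)b}.
\end{equation}
We also use Shannon's result \cite{Shannon} that independent codewords, uniform on the sphere of radius $\sqrt{nP}$, have exponentially small average error probability in unit-variance noise at any rate below $C(P)$.

\subsection{Three Exponent Functions}\label{sec:functions}
For $P\ge0$, define
\begin{align*}
U(P,r)&\dfn\Bigl(Pe^{-2r}-\sqrt{Pe^{-2r}(1-e^{-2r})}\Bigr)^+, && r\ge0,\\
G(P,\rho,\zeta)&\dfn P(1-\rho)-\sqrt P\,\zeta+I(\rho^2+\zeta^2), && \rho^2+\zeta^2\le1,\\
E_f(P,r)&\dfn P-\sqrt{P(1+P)(1-e^{-2r})}, && 0\le r\le C(P).
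\end{align*}
The function $U$ governs the converse and $G$ governs the scheme. The function $E_f$ is a Gaussian form of Forney's decision-feedback exponent \cite{Forney}. They have the following properties.
\begin{enumerate}[(i)]
\item $U$ is nondecreasing in $P$, is convex and nonincreasing in $r$, and vanishes for $r\ge C(P)$. For the convexity, note that $Pq-\sqrt{Pq(1-q)}$ is convex in $q$ and vanishes at $q=0$, so its positive part is convex and nondecreasing. Now substitute $q=e^{-2r}$.
\item With $v=Pe^{-2r}$ we have $v-\sqrt v\le U(P,r)\le v$. For $\lambda\in[0,1]$,
\begin{equation}\label{eq:Ulambda}
U\bigl(P,C(\lambda^2P)\bigr)=\frac{(1-\lambda)P}{1+\lambda^2P}.
\end{equation}
\item By the AM--GM inequality, both $U(P,r)$ and $E_f(P,r)$ are at least $\frac12(e^{2(C(P)-r)}-1)\ge C(P)-r$.
\item $G$ is convex in $(\rho,\zeta)$. Its minimum is $C(P)$, attained at $\rho^*=P/(1+P)$, $\zeta^*=\sqrt P/(1+P)$.
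\item For $P>0$, $E_f$ is convex in $r$, with value $0$ and slope $-1$ at $r=C(P)$, and $E_f/P$ is nondecreasing in $P$. In particular $E_f(P,r)+r$ is nonincreasing in $r$. By Cauchy--Schwarz, $I(\rho^2+\zeta^2)\le b\le C(P)$ therefore implies $G(P,\rho,\zeta)\ge E_f(P,b)+b$.
\end{enumerate}

The constant in our main result comes from the next inequality.

\begin{lemma}\label{lem:compare}
Let $0\le p\le C(P)$, and suppose that $I(\rho^2)\le p$ or $p=C(P)$. Then $G(P,\rho,\zeta)\ge p+\frac25U(P,p)$.
\end{lemma}
\begin{proof}
We may assume $P>0$. Let $g(\rho)=\min_\zeta G(P,\rho,\zeta)$ and $p^*=I(\rho^{*2})<C(P)$.

Suppose first that $p\le p^*$, and let $\sigma\in[0,\rho^*]$ solve $I(\sigma^2)=p$. By (iv), $g$ is nonincreasing up to $\rho^*$, so $G\ge g(\sigma)$. Define $s,k\ge0$ by $s^2=P(1-\sigma^2)=k(1+k)$. Then $U(P,p)=s^2-\sigma s$, and $\sigma\le\rho^*$ gives $k\ge\sigma$. The minimum defining $g(\sigma)$ is attained at $\zeta=\sqrt{(1-\sigma^2)k/(1+k)}$, and
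\[
g(\sigma)-p=\frac{k(k-\sigma)}{1+\sigma}+\tfrac12\ln(1+k).
\]
Using $1+\sigma\le2$ we obtain
\[
\tfrac52\bigl(g(\sigma)-p\bigr)-U(P,p)\ge \Bigl[\tfrac14k^2-k+\tfrac54\ln(1+k)\Bigr]+\sigma\bigl(s-\tfrac54k\bigr).
\]
The bracket vanishes at $k=0$ and has derivative $\frac{2k^2-2k+1}{4(1+k)}>0$. If $k\le1$ then $s\ge\sqrt2\,k$, so the right side is nonnegative. If $k\ge1$ then $s\ge k+\frac14$, so the right side is at least $\frac14(k^2-5k+1)+\frac54\ln(1+k)$. This function has derivative $\frac{k(2k-3)}{4(1+k)}$, and its value at $k=\frac32$ is $\frac54\ln\frac52-\frac{17}{16}>0$.

For $p^*\le p\le C(P)$ it suffices, by (iv), to show that $C(P)-p\ge\frac25U(P,p)$. We have just proved this at $p=p^*$, and it is trivial at $p=C(P)$. It follows in between from the convexity of $U$.
\end{proof}

\subsection{The Modulo--Lattice Exponent}
The exponent in \cite[Theorem 1]{BS15} can be written as
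\[
\EFB(R)=\max_{K\in\mathbb N,\,L\ge1}\frac{\min\{E_r(S_K,KR),\,E_p(L)\}}{2K},\qquad S_K=S\Bigl(\frac{1+S}{1+L/\Delta}\Bigr)^{K-1}.
\]
Here $E_p$ is the Poltyrev exponent, which satisfies $E_p(L)\le L/8$, and $E_r(s,r)$ is the better of the random coding and expurgated exponents at SNR $s$ \cite{Gallager}. The random coding exponent is at most $(C(s)-r)^+$. The expurgated exponent $\frac s4(1-\sqrt{1-e^{-2r}})$ is at most $\frac s4e^{-2r}$, and it is used only when $e^{2r}\le\frac12+\frac12\sqrt{1+s^2/4}\le1+\frac s2$. In both cases,
\[
E_r(s,r)\le\tfrac12\bigl((1+s)e^{-2r}-1\bigr)^+ .
\]
Let $R<C(S)$ and $x=(1+S)e^{-2R}$. If $1+L/\Delta\le x$, then $E_p(L)\le\Delta(x-1)/8$. Otherwise $S_K\le Se^{2(K-1)R}$, and then $E_r(S_K,KR)\le(x-1)/2$. Together with (iii), this gives for $\Delta\ge1$
\begin{equation}\label{eq:EFB}
\EFB(R)\le\tfrac18(1+\Delta)(x-1)\le\tfrac14(1+\Delta)E_f(S,R).
\end{equation}

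\section{Setup}
We use the model of \cite{BS15}, scaled to unit noise variances. Terminal A holds a message $W$, uniform over $M$ values. In round $i=1,\dots,N$ it sends $X_i=\varphi_i(W,\wt Y^{i-1})$, and Terminal B replies with $\wt X_i=\wt\varphi_i(Y^i)$, where
\[
Y_i=X_i+Z_i,\qquad \wt Y_i=\wt X_i+\wt Z_i,
\]
and the noises are i.i.d.\ $\mathcal N(0,1)$. Terminal B then computes a decision $\wh W$ from $Y^N$, and $p_e=\Pr(\wh W\ne W)$. All maps are Borel and, as in \cite{BS15}, may depend on common randomness $\Omega$. The power constraints are
\[
\Expt\|X^N\|^2\le NS,\qquad \Expt\|\wt X^N\|^2\le N\wt S,
\]
where $S,\wt S>0$ are arbitrary. We write $C=C(S)$ and assume $0<R<C$. The reliability function $E(R)$ is the limit superior of $-\frac1N\ln p_e$ for the best schemes with $M\ge e^{NR}$.

Both of our bounds depend on how power is spread over time. A \textit{profile} $\pi=(P,\wt P)$ is a pair of nonnegative step functions on $[0,1]$ with rational breakpoints. Its \textit{residual rate} at time $\theta\in[0,1]$ is
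\[
R_\theta\dfn R-\int_0^\theta C(P(t))\,dt .
\]
When positive, this is the part of the message that cannot yet have reached Terminal B. For another rate $R'$ we similarly write $R'_\theta$. A \textit{policy} is a finitely supported distribution over profiles, under which $\int_0^1P$ and $\int_0^1\wt P$ have means at most $S$ and $\wt S$ respectively.

\section{Description of the Scheme}
Terminal A sends the message in pieces using a tree code, and Terminal B echoes its decisions using a second tree code. Each terminal then tests whether the noise it appears to have received is typical. If either test fails, the message is resent at high power. This is rare, so it costs almost no expected power.

Fix a profile $\pi$ and a rate $R'$ with $R<R'<\int_0^1C(P)$. Choose $\eta,\delta\in(0,\frac12)$ and an integer $K$ such that
\begin{equation}\label{eq:K}
(1-\eta)KR'>(K+2)R,
\end{equation}
and such that $\pi$ has constant values $(P_k,\wt P_k)$ on the $k$th of $K$ equal subintervals. Time is divided into $K+2$ blocks of length $n=\lfloor N/(K+2)\rfloor$. Let
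\[
b_k\dfn K\bigl(R'_{(k-1)/K}\bigr)^+,\qquad M_k\dfn\bigl\lceil e^{(1-\eta)n(b_k-b_{k+1})}\bigr\rceil ,
\]
so that $b_1=KR'$, $b_{K+1}=0$ and $0\le b_k-b_{k+1}\le C(P_k)$.

A \textit{path} is a sequence $w=(w_1,\dots,w_K)$ with $w_k\in\{1,\dots,M_k\}$. By \eqref{eq:K}, for large $N$ we can assign distinct paths to $\lceil e^{NR}\rceil$ messages. Two paths \textit{branch at $j$} if they first differ in position $j$. At most $2^Ke^{(1-\eta)nb_j}$ paths branch from a given one at $j$, and none do if $b_j=0$.

Using the common randomness, assign to every prefix $(w_1,\dots,w_k)$ two unit vectors $u_k(w),\wt u_k(w)\in\mathbb R^n$, all independent and uniform. For paths $w,m$ let
\[
\rho_k=\langle u_k(m),u_k(w)\rangle,\qquad \wt\rho_k=\langle\wt u_k(m),\wt u_k(w)\rangle .
\]
Given vectors $z_1,\dots,z_K\in\mathbb R^n$, let $e_k$ be the unit vector along the component of $z_k$ orthogonal to $u_k(w)$, and let $\zeta_k=\langle u_k(m),e_k\rangle$. The vectors pass the \textit{feedforward test for $w$} if:
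\begin{enumerate}[(T1)]
\item For every $k$, $\bigl|\|z_k\|^2-n\bigr|\le\delta n$ and $|\langle z_k,u_k(w)\rangle|\le\delta\sqrt n$.
\item For every $j$ and every path $m$ branching from $w$ at $j$,
\[
\sum_{k\ge j}I(\rho_k^2+\zeta_k^2)\le b_j,\qquad \sum_{k\ge j}\bigl[I(\rho_k^2)+I(\wt\rho_k^{\,2})\bigr]\le b_j .
\]
\end{enumerate}
The \textit{feedback test} is obtained by exchanging $u$ and $\wt u$, and there we write $\wt\zeta_k$ in place of $\zeta_k$. The scheme runs as follows.

\begin{enumerate}[(A)]
\item Iteration, for $k=1,\dots,K$:
\begin{itemize}
\item \textbf{Terminal A $\Rightarrow$ Terminal B:} In block $k$, send $\sqrt{nP_k}\,u_k(W)$. The output is $\boldsymbol Y_k$.
\item \textbf{Terminal B:} Extend the tentative path $W^\circ$ by the value $W^\circ_k$ whose codeword is nearest to $\boldsymbol Y_k$. Earlier decisions are never revised.
\item \textbf{Terminal B $\Rightarrow$ Terminal A:} In block $k+1$, send $\sqrt{n\wt P_k}\,\wt u_k(W^\circ)$. The output is $\wt{\boldsymbol Y}_k$.
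\end{itemize}
\item Testing:
\begin{itemize}
\item \textbf{Terminal B:} Apply the feedforward test for $W^\circ$ to the vectors $\boldsymbol Y_k-\sqrt{nP_k}\,u_k(W^\circ)$.
\item \textbf{Terminal A:} Apply the feedback test for $W$ to the vectors $\wt{\boldsymbol Y}_k-\sqrt{n\wt P_k}\,\wt u_k(W)$.
\end{itemize}
\item Alarm, in block $K+2$:
\begin{itemize}
\item \textbf{Terminal B $\Rightarrow$ Terminal A:} In the first round, send the value $n$ if the feedforward test failed, and $0$ otherwise.
\item \textbf{Terminal A $\Rightarrow$ Terminal B:} Stay silent unless the feedback test failed or the value just received exceeds $n/2$. In those cases send $n$ in the second round, followed by the base-$q$ digits of $W$, each multiplied by $n$. Here $q$ is a constant for which $n-2$ digits suffice.
\end{itemize}
\item Decoding: If the second output of block $K+2$ exceeds $n/2$, Terminal B recovers the digits by rounding. Otherwise it decides $\wh W=W^\circ$.
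\end{enumerate}

\section{Error Analysis and Parameter Setting}
All estimates below hold conditionally on each message $W=w$.

We first bound the probability of an alarm. Each piece either has a single value or is sent at a rate below $C(P_k)$, so $\Pr(W^\circ\ne W)$ is exponentially small. When $W^\circ=W$, the tests are applied to the true noises, which are independent of the codebook. These violate (T1) with exponentially small probability. By \eqref{eq:tail}, on each link they violate (T2) with probability at most
\[
\sum_{j:\,b_j>0}2^Ke^{(1-\eta)nb_j}\cdot2n^{2K}e^{-(n-3)b_j},
\]
which is also exponentially small.

Except with probability $O(ne^{-n^2/8})$, all noise samples in the last block are smaller than $n/2$ in absolute value. In that case there is no spurious alarm, and a failed test leads to correct decoding. The energy of the last block is polynomial in $n$, so its expectation tends to zero. It remains to bound the probability that $W^\circ\ne W$ and both tests are passed.

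Fix a path $w'$ branching from $w$ at $j$. If $W^\circ=w'$, the tested vectors are
\[
z_k=\boldsymbol Z_k+a_k,\qquad \wt z_k=\wt{\boldsymbol Z}_k+\wt a_k,
\]
where $\boldsymbol Z_k,\wt{\boldsymbol Z}_k$ are the true noises and
\[
a_k=\sqrt{nP_k}\bigl(u_k(w)-u_k(w')\bigr),\qquad \wt a_k=\sqrt{n\wt P_k}\bigl(\wt u_k(w')-\wt u_k(w)\bigr).
\]
The shifts vanish for $k<j$. Let $p(w,w')$ be the probability that the vectors so defined pass the feedforward test for $w'$ and the feedback test for $w$.

We change measure so that the $z_k,\wt z_k$ are standard Gaussian and independent of the codebook. The likelihood ratio contributed by $z_k$ is $\exp(\langle z_k,a_k\rangle-\|a_k\|^2/2)$. Under (T1) it equals
\[
\exp\Bigl(-n\bigl[P_k(1-\rho_k)-\sqrt{P_k}\,\zeta_k+O(\delta)\bigr]\Bigr),
\]
where $\rho_k,\zeta_k$ are the quantities of the test for $w'$ with $m=w$. The implied constant depends only on the profile. The same holds on the feedback link, for the test for $w$ with $m=w'$.

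Under the new measure the pairs $(\rho_k,\zeta_k)$ and $(\wt\rho_k,\wt\zeta_k)$, $k\ge j$, are independent with density \eqref{eq:density}. Under (T2), replacing $n-4$ by $n$ in their joint density costs only a constant factor. Therefore
\begin{equation}\label{eq:pair}
p(w,w')\le n^{O(1)}\exp\Bigl(-n\min\sum_{k\ge j}\bigl[G(P_k,\rho_k,\zeta_k)+G(\wt P_k,\wt\rho_k,\wt\zeta_k)\bigr]+O(\delta nK)\Bigr),
\end{equation}
where the minimum is subject to (T2) for both tests. This leads us to define
\begin{equation}\label{eq:JL}
\JL(\pi,R)\dfn\inf\Bigl\{\int_\theta^1\bigl[G(P,\rho,\zeta)+G(\wt P,\wt\rho,\wt\zeta)\bigr]dt-R_\theta\Bigr\}.
\end{equation}
The infimum is over $\theta\in[0,1]$ with $R_\theta\ge0$, and over functions $\rho,\zeta,\wt\rho,\wt\zeta$ of $t$ for which each of
\[
\int_\theta^1I(\rho^2+\zeta^2),\qquad \int_\theta^1I(\wt\rho^{\,2}+\wt\zeta^2),\qquad \int_\theta^1\bigl[I(\rho^2)+I(\wt\rho^{\,2})\bigr]
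\]
is at most $R_\theta$. The minimum in \eqref{eq:pair} is at least $b_j+K\JL(\pi,R')$. Summing over $w'$ gives
\[
\liminf_{N\to\infty}-\tfrac1N\ln p_e\ge\tfrac{K}{K+2}\,\JL(\pi,R')-O(\delta).
\]

We now set the parameters. By Jensen's inequality, the functions in \eqref{eq:JL} may be taken constant on each step of $\pi$. The variables then range over a compact set, on which the objective and the constraints are lower semicontinuous jointly with $R$ (taking $0\cdot\infty=0$). So $\JL(\pi,\cdot)$ is lower semicontinuous. Moreover, $\JL(\pi,R)>0$ forces $\int_0^1C(P)>R$, since otherwise $\theta=1$ is allowed. For such a profile we let $\delta\to0$, then $K\to\infty$ with $\eta$ small enough for \eqref{eq:K}, and finally $R'\downarrow R$. This attains the exponent $\JL(\pi,R)$.

Given a policy, the terminals draw the profile from the common randomness. The expected energies are at most $nKS+o(1)$ and $nK\wt S+o(1)$, so the power constraints hold for large $N$. We have proved the following.

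\begin{theorem}\label{thm:ach}
For all $S,\wt S>0$ and $0<R<C$, there are schemes of rate at least $R$ with $\liminf_N-\frac1N\ln p_e\ge\EL(R)$, where
\[
\EL(R)\dfn\sup_{\textnormal{policies}}\ \min_{\pi}\ \JL(\pi,R)
\]
and the minimum is over the support of the policy.
\end{theorem}

For an explicit bound, take the constant profile $(S,\wt S)$. Writing $R_\theta=(1-\theta)b$, we have $b\in[0,R]$ and $1-\theta=\frac{C-R}{C-b}$. If $R\le C(\wt S)$, property (v) gives
\begin{equation}\label{eq:explicit}
\EL(R)\ge\min_{0\le b\le R}\frac{C-R}{C-b}\bigl[E_f(S,b)+E_f(\wt S,b)\bigr].
\end{equation}
For arbitrary $\wt S$ the same holds without the term $E_f(\wt S,b)$, because $G\ge0$. By convexity $\frac{C-R}{C-b}E_f(S,b)\ge E_f(S,R)$, so $\EL(R)\ge E_f(S,R)>0$ always. If $\Delta\ge1$, then also $E_f(\wt S,b)\ge\Delta E_f(S,b)$. Combining this with \eqref{eq:EFB} yields the next statement.

\begin{corollary}\label{cor:four}
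If $\Delta\ge1$, then for every $0<R<C$,
\[
\EL(R)\ge(1+\Delta)\Bigl(S-\sqrt{S(1+S)(1-e^{-2R})}\Bigr)\ge4\EFB(R).
\]
\end{corollary}

\section{The Converse}

\subsection{Coupled Runs}
Fix an arbitrary scheme and numbers $\lambda_i,\wt\lambda_i\in[0,1]$. Let $\Xi\in\mathbb R^{2N}$ have the coordinates $Z_i+\lambda_iX_i$ and $\wt Z_i+\wt\lambda_i\wt X_i$. Given $\Omega$, a message $w$ and a point $\xi=(\xi_1,\wt\xi_1,\dots,\xi_N,\wt\xi_N)$ determine a \textit{run} through the recursion
\[
x_i=\varphi_i(w,\wt y^{\,i-1}),\quad y_i=\xi_i+(1-\lambda_i)x_i,\quad \wt x_i=\wt\varphi_i(y^i),\quad \wt y_i=\wt\xi_i+(1-\wt\lambda_i)\wt x_i .
\]
The actual execution is the run $(W,\Xi)$. We mark the quantities of the run $(w',\xi)$ by primes, and set
\[
f_w(\xi)\dfn\phi(y-x)\,\phi(\wt y-\wt x),\qquad
d(w,w')\dfn\frac12\sum_{i=1}^N\Bigl[(1-\lambda_i)(x_i-x_i')^2+(1-\wt\lambda_i)(\wt x_i-\wt x_i')^2\Bigr].
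\]

\begin{lemma}\label{lem:cross}
Given $\Omega$ and $W=w$, the density of $\Xi$ is $f_w$. Let $\T$ be an event on which $\wh W=W$, and let $T(\xi)$ be the set of messages $w$ for which the run $(w,\xi)$ belongs to $\T$. Then
\begin{equation}\label{eq:cross}
p_e\ge\frac1M\,\Expt_\Omega\int\sum_{\substack{w,w'\in T(\xi)\\ w\ne w'}}\sqrt{f_w(\xi)f_{w'}(\xi)}\;e^{-d(w,w')}\,d\xi .
\end{equation}
\end{lemma}
\begin{proof}
Fix $\Omega$ and two messages $w,w'$, and consider the map
\[
\xi\mapsto(y_1',\wt y_1,\dots,y_N',\wt y_N).
\]
It takes the observations of Terminal B from the run of $w'$, and those of Terminal A from the run of $w$. Each coordinate of the image is the corresponding coordinate of $\xi$ plus a Borel function of the preceding ones. The map is therefore a bijection, and by Fubini's theorem it preserves Lebesgue measure.

Terminal A sends $x$ when it holds $w$ and observes $\wt y$, and Terminal B sends $\wt x'$ when it observes $y'$. So the density of $(Y^N,\wt Y^N)$ given $W=w$, evaluated at $(y',\wt y)$, is
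\[
g_{ww'}(\xi)=\phi(y'-x)\,\phi(\wt y-\wt x').
\]
The case $w=w'$ gives the first claim. If $w'\in T(\xi)$ then $y'$ is decoded to $w'$, and hence
\[
\Pr(\wh W=w'\mid W=w,\Omega)\ge\int\mathbf 1\{w,w'\in T(\xi)\}\,g_{ww'}(\xi)\,d\xi .
\]
Now apply on each link the identity
\[
\|y'-x\|^2+\|y-x'\|^2=\|y-x\|^2+\|y'-x'\|^2+2\langle x-x',y-y'\rangle .
\]
Since $y_i-y_i'=(1-\lambda_i)(x_i-x_i')$, and likewise for the feedback, we get $g_{ww'}g_{w'w}=f_wf_{w'}e^{-2d(w,w')}$. Summing over ordered pairs and using $g_{ww'}+g_{w'w}\ge2\sqrt{g_{ww'}g_{w'w}}$ gives \eqref{eq:cross}.
\end{proof}

\subsection{A Fixed Number of Messages}
Take all $\lambda_i=\wt\lambda_i=0$ and $\T=\{\wh W=W\}$. Then $\Xi$ is the noise, and $f_w=\phi$ for every $w$. The probability $q$ that $T(\Xi)$ contains all messages is at least $1-Mp_e$. Let $c_w=(x,\wt x)$ be the inputs in the run $(w,\Xi)$. Then $\sum_{w\ne w'}d(w,w')\le M\sum_w\|c_w\|^2$, and the right side has mean at most $M^2N(S+\wt S)$. If $p_e<1/M$, Jensen's inequality in \eqref{eq:cross} gives
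\[
p_e\ge(M-1)\,q\,\exp\Bigl(-\frac{M}{M-1}\cdot\frac{N(S+\wt S)}{q}\Bigr).
\]
Here $q\to1$ when $p_e\to0$. The exponent $\frac M{M-1}(S+\wt S)$ is achievable in this model by \cite{KLW11} for $M=2$, and by \cite[Theorem 2]{PD} for every $M$. The two bounds thus agree.

\begin{theorem}\label{thm:M}
For every fixed $M\ge2$, the optimal error exponent equals $\frac{M}{M-1}(S+\wt S)$.
\end{theorem}

\subsection{Positive Rates}
For a profile $\pi$, a time $\theta$ and a budget $b\ge0$, let
\[
V_\theta(b)\dfn\inf\Bigl\{\int_\theta^1\bigl[U(P,r)+U(\wt P,\wt r)\bigr]dt\;:\;r(t),\wt r(t)\ge0,\ \int_\theta^1(r+\wt r)\,dt\le b\Bigr\}.
\]
This is nonincreasing in $\theta$, and is convex and nonincreasing in $b$. Define
\[
\JU(\pi,R)\dfn\inf_{\theta:\,R_\theta\ge0}V_\theta(R_\theta),\qquad \EU(R)\dfn\sup_{\textnormal{policies}}\ \min_\pi\ \JU(\pi,R).
\]

\begin{lemma}\label{lem:type}
Let $\pi$ have values $(P_k,\wt P_k)$ on $K$ equal subintervals. Consider a sequence of schemes with $N=Kn\to\infty$, $\liminf\frac1N\ln M\ge R$ and $p_e\to0$. Suppose that, with probability bounded away from zero, the two energies spent in block $k$ are at most $nP_k$ and $n\wt P_k$ for all $k$. Then
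\[
\limsup-\tfrac1N\ln p_e\le V_\theta(b)\qquad\text{for all }\theta\in\{0,\tfrac1K,\dots,1\},\quad 0\le b<R_\theta .
\]
\end{lemma}
\begin{proof}
By (i), $V_\theta(b)$ is attained by values $r_k\le C(P_k)$ and $\wt r_k\le C(\wt P_k)$ that are constant on blocks. In the blocks after $\theta$, choose $\lambda_k,\wt\lambda_k\in[0,1]$ with $C(\lambda_k^2P_k)=r_k$ and $C(\wt\lambda_k^2\wt P_k)=\wt r_k$. In the blocks before $\theta$, take $\lambda_k=1$ and $\wt\lambda_k=0$. In these early blocks $y=y'$, hence $\wt x=\wt x'$, so they contribute nothing to $d$. Our choices give
\[
R_*\dfn\frac1K\sum_{k=1}^K\bigl[C(\lambda_k^2P_k)+C(\wt\lambda_k^2\wt P_k)\bigr]<R .
\]

Let $\T$ be the event that decoding is correct, that the energy bounds hold, and that in every block and on both links the input $\boldsymbol X$ and the noise $\boldsymbol Z$ satisfy
\[
\bigl|\|\boldsymbol Z\|^2-n\bigr|\le n^{2/3},\qquad|\langle\boldsymbol X,\boldsymbol Z\rangle|\le n^{2/3}.
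\]
Each noise sample is independent of the current input and of the past, so $\Expt\langle\boldsymbol X,\boldsymbol Z\rangle^2=\Expt\|\boldsymbol X\|^2=O(n)$. By Chebyshev's inequality, $\Pr(\T)$ is bounded away from zero for large $n$.

Let $\mu$ be the conditional law of $W$ given $(\Xi,\Omega)$ and $\T$. It is proportional to $f_w(\Xi)$ on $T(\Xi)$. Let $W'$ be a second, conditionally independent sample from $\mu$. Since $\sqrt{\mu_w\mu_{w'}}\ge\mu_w\mu_{w'}$, Lemma~\ref{lem:cross} gives
\begin{equation}\label{eq:replica}
p_e\ge\Pr(\T)\;\Expt\bigl[\mathbf 1\{W\ne W'\}\,e^{-d(W,W')}\bigm|\T\bigr].
\end{equation}

On $\T$ we have $f_W(\Xi)\le(2\pi e)^{-N}e^{o(N)}$. Also, the feedforward part $\boldsymbol\Xi_k$ of block $k$ satisfies $\|\boldsymbol\Xi_k\|^2\le n(1+\lambda_k^2P_k)+o(n)$, and similarly for the feedback part. So $\Xi$ lies in a fixed product of balls of volume $(2\pi e)^Ne^{NR_*+o(N)}$. Therefore
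\[
\Pr(W=W'\mid\T)\le\Expt\bigl[\max_w\mu_w\bigm|\T\bigr]=\frac{\Expt_\Omega\int\max_{w\in T(\xi)}f_w(\xi)\,d\xi}{M\Pr(\T)}\le\frac{e^{NR_*+o(N)}}{M}\to0 ,
\]
where an empty maximum is read as zero.

Next, $\frac12\Expt[\|\boldsymbol X_k-\boldsymbol X_k'\|^2\mid\T]$ is the minimum mean squared error, under $\T$, of estimating $\boldsymbol X_k$ from $(\Xi,\Omega)$. The estimate $c\,\boldsymbol\Xi_k$ with $c=\lambda_kP_k/(1+\lambda_k^2P_k)$ has, on $\T$, the squared error
\[
\|(1-c\lambda_k)\boldsymbol X_k-c\boldsymbol Z_k\|^2\le\frac{nP_k}{1+\lambda_k^2P_k}+o(n).
\]
The feedback link is treated in the same way. By \eqref{eq:Ulambda}, $\Expt[d(W,W')\mid\T]\le NV_\theta(b)+o(N)$. Since $d\ge0$, the claim follows from \eqref{eq:replica} by Jensen's inequality conditioned on $W\ne W'$.
\end{proof}

We now show that $E(R)\le\EU(R)$. Take a sequence of schemes whose exponents tend to $E(R)$, which is positive by Theorem~\ref{thm:ach}. Fix a large $K$, and add idle rounds so that $K$ divides $N$. Round the empirical power in each block and on each link up to a multiple of $1/K$. This defines a random profile. By Markov's inequality, all of its values are at most $K^2$ with probability at least $1-(S+\wt S)/K$.

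There are finitely many such bounded profiles, so their probabilities converge along a subsequence. Keep those with a positive limit and normalize the limits. The result is a distribution over profiles with mean powers at most $S+o(1)$ and $\wt S+o(1)$ as $K\to\infty$, and Lemma~\ref{lem:type} applies to each of these profiles. Let $R'=R-(1+C(K^2))/K$. If $R'_\theta\ge0$ and $\theta'$ is $\theta$ rounded up to a multiple of $1/K$, then $R'_\theta<R_{\theta'}$. Hence
\begin{equation}\label{eq:slack}
E(R)\le V_{\theta'}(R'_\theta)\le V_\theta(R'_\theta)\qquad\text{whenever }R'_\theta\ge0 .
\end{equation}

It remains to remove the slack in rate and power. By Carath\'eodory's theorem, three profiles suffice for each $K$. Let $K\to\infty$ along a subsequence on which their weights converge, discard those whose weight tends to zero, and normalize again. The mean powers are still at most $S+o(1)$ and $\wt S+o(1)$. Every remaining profile has $V_0(0)=\int_0^1(P+\wt P)\le A$, with $A$ independent of $K$.

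Choose $S_1<S$ with $C(S_1)>R$, and a small rational $\alpha>0$. Replace each profile by one that equals $(S_1,0)$ on $[0,\alpha)$ and then runs through the old profile compressed into $[\alpha,1]$. For large $K$ the new distribution is a policy. We bound $\JU(\cdot,R)$ for a new profile in terms of the function $V$ of the old one.
\begin{itemize}
\item At time $\alpha+(1-\alpha)\theta$, the new residual rate is at most $(1-\alpha)R'_\theta$ for large $K$. If it is nonnegative, the corresponding value is at least $(1-\alpha)E(R)$ by \eqref{eq:slack}.
\item At times before $\alpha$, the value is at least $(1-\alpha)V_0(\frac R{1-\alpha})$. By convexity and \eqref{eq:slack},
\[
V_0\Bigl(\frac R{1-\alpha}\Bigr)\ge E(R)-A\Bigl(\frac{R}{(1-\alpha)R'}-1\Bigr).
\]
\end{itemize}
Letting $K\to\infty$ and then $\alpha\to0$ proves $E(R)\le\EU(R)$.

Finally we compare $\EU$ with $\EL$. Only profiles with $\JU(\pi,R)>0$ matter, and these satisfy $R_\theta<\int_\theta^1C(P)$. Take any feasible point in \eqref{eq:JL}, and put
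\[
p_0=\min\{I(\rho^2),C(P)\},\qquad \wt p=\min\{I(\wt\rho^{\,2}),C(\wt P)\}.
\]
Then $\int_\theta^1(p_0+\wt p)\le R_\theta$, so some convex combination $p$ of $p_0$ and $C(P)$ has $\int_\theta^1(p+\wt p)=R_\theta$. By Lemma~\ref{lem:compare}, the objective in \eqref{eq:JL} is at least
\[
\tfrac25\int_\theta^1\bigl[U(P,p)+U(\wt P,\wt p)\bigr]dt\ge\tfrac25\,\JU(\pi,R).
\]
Together with Theorem~\ref{thm:ach}, this establishes our main result.

\begin{theorem}\label{thm:main}
For all $S,\wt S>0$ and $0<R<C$,
\[
\tfrac25\,\EU(R)\le\EL(R)\le E(R)\le\EU(R).
\]
\end{theorem}

Two closed forms follow by taking $\theta=0$. Using constant $r,\wt r$ and property (ii), and averaging over the policy,
\begin{equation}\label{eq:up1}
\EU(R)\le\min_{0\le r\le R}\bigl[Se^{-2r}+\wt Se^{-2(R-r)}\bigr].
\end{equation}
Alternatively, every policy contains a profile with $\int_0^1(P+\wt P)\le S+\wt S$. Using \eqref{eq:Ulambda} on both links with $\lambda^2=2R/(S+\wt S)<1$, and $C(\lambda^2P)\le\lambda^2P/2$,
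\begin{equation}\label{eq:up2}
\EU(R)\le S+\wt S-\sqrt{2R(S+\wt S)} .
\end{equation}

\begin{remark}\label{rem:passive}
Under passive feedback, $\wt X_i=aY_i$ for a fixed $a$, and so $\wt x_i-\wt x_i'=a(1-\lambda_i)(x_i-x_i')$. Run the proof of Lemma~\ref{lem:type} with $K=1$, $\theta=0$, $\wt\lambda=0$ and $P_1$ slightly above $S$. No bound on the feedback energy is needed, and the exponent is at most $(1+a^2)U(S,R)$. This is $O(C-R)$ as $R\uparrow C$.
\end{remark}

\section{Discussion}
Table~\ref{tab} evaluates the closed-form bounds for the example of \cite{BS15}, in which $S=20$\,dB and $\Delta=30$\,dB. Our scheme relies on the power constraints being imposed in expectation, as they are in that paper. We make no achievability claim under almost-sure constraints.

\begin{table}[h]
\centering
\caption{Exponents for $S=10^2$ and $\wt S=10^5$. The first row is read from the figure in \cite{BS15}.}\label{tab}
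\begin{tabular}{l|rrrrr}
$R/C$ & $0^+$ & $0.25$ & $0.5$ & $0.75$ & $0.9$\\ \hline
$\EFB(R)$, approximately & 364 & 98 & 26 & 5 & 0.7\\
Lower bound \eqref{eq:explicit}, rounded down & 100100 & 17200 & 5100 & 1580 & 620\\
Upper bound \eqref{eq:up1}, rounded up & 100100 & 31700 & 10100 & 3240 & 1680
\end{tabular}
\end{table}

\subsection{Low Rate and Low SNR}
By \eqref{eq:explicit} and \eqref{eq:up2}, for all $S,\wt S>0$,
\[
E(R)=S+\wt S-\Theta(\sqrt R)\qquad\text{as }R\downarrow0 .
\]
The bounds also meet at every fixed value of $R/C$ when $S\to0$ and $\wt S/S\to0$. There, $E(R)\ge E_f(S,R)$ and \eqref{eq:up2} give $E(R)\sim2\sqrt C(\sqrt C-\sqrt R)$. This is the decision-feedback exponent of Forney and Viterbi for very noisy channels \cite{Forney,Viterbi}, which is thus optimal in this limit.

\subsection{Rates Near Capacity}
Near capacity, Terminal B learns the last part of the message very late, and the feedback energy has to be shared among many time scales. We now compute the effect on $\EU$. For $c>0$ let
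\[
\kappa(c)\dfn\min\Bigl\{\int_0^1e^{-2h(u)}\frac{du}u\;:\;h\ge0,\ \int_0^1h\le c\Bigr\}
=\begin{cases}1-\ln(2c),&c\le\frac12,\\ e^{1-2c},&c\ge\frac12.\end{cases}
\]
To verify the formula, note that $h(u)=\frac12(\ln\frac\beta u)^+$ minimizes $e^{-2h}/u+2h/\beta$ pointwise. Its integral is $c$ for $\beta=2c$ in the first case, and for $\beta=e^{2c-1}$ in the second.

Fix $S,\wt S$, and put $\varepsilon=C-R\to0$ and $\ell=\ln(1/\varepsilon)$. We regard profiles as functions of the remaining time $s=1-t$, and write $\tau=1-\theta$.

For an upper bound, take any policy with a positive value. Each of its profiles has $\int C(P)>R$, and hence $\int P\ge e^{2R}-1=S-O(\varepsilon)$. By Markov's inequality, the profiles with $\int P>S+\varepsilon\ell$ have total weight $O(1/\ell)$. So some profile has
\[
\int_0^1P\le S+\varepsilon\ell,\qquad \int_0^1\wt P\le(1+o(1))\wt S .
\]
For this profile, the nonnegative function $B(P)=C+\frac{P-S}{2(1+S)}-C(P)$ has integral $O(\varepsilon\ell)$. By strict convexity of $B$, for each $\eta>0$ there is a constant $A_\eta$ with $|P-S|\le\eta+A_\eta B(P)$ for all $P\ge0$. Hence $\int_0^\tau|P-S|\,ds=o(\tau)$, uniformly in $\tau\ge\varepsilon\ell^2$. Since $\int_0^1C(P)\le C+\varepsilon\ell$, it follows that $R_{1-\tau}\ge(C-o(1))\tau$ in this range.

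Fix $c<C$, let $h$ attain $\kappa(c)$, and use $r=0$ and $\wt r(s)=h(s/\tau)$. For small $\varepsilon$ this gives
\[
\JU(\pi,R)\le2S\tau+\int_0^\tau\wt P(s)e^{-2h(s/\tau)}ds .
\]
Average over $\tau\in[\varepsilon\ell^2,\ell^{-2}]$ with respect to $d\tau/\tau$, whose total mass is $\ell-4\ln\ell$. Exchanging the order of integration yields $\JU(\pi,R)\le(1+o(1))\kappa(c)\wt S/\ell$, uniformly over policies. Now let $c\uparrow C$.

For a lower bound, fix $\eta\in(0,\wt S/3)$ and let $a=(\wt S-3\eta)/\ell$. Take $P\equiv S$, and a step function
\[
\wt P(s)\ge\frac a{\bar s}+\frac\eta{\sqrt{\bar s}},\qquad \bar s=\max\{s,\varepsilon/\ell\}.
\]
The right side is continuous with integral at most $\wt S-\eta+o(1)$, so we can meet $\int\wt P\le\wt S$. Here $R_{1-\tau}=\tau C-\varepsilon$, and only $\tau\ge\varepsilon/C$ is relevant. If $\tau\ge\ell^{-1/2}$, property (iii) gives $V_\theta(R_\theta)\ge\tau C(\eta)$, which is of larger order than $1/\ell$.

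If $\tau<\ell^{-1/2}$, take any feasible $\wt r$ and let $D=\int_0^\tau\wt Pe^{-2\wt r}ds$. Jensen's inequality gives $D/\tau\ge\eta\ell^{1/4}e^{-2C}\to\infty$. By (ii) and Cauchy--Schwarz,
\[
\int_0^\tau U(\wt P,\wt r)\,ds\ge D-\sqrt{\tau D}=(1-o(1))D .
\]
Let $u_0=\varepsilon/(\ell\tau)\le C/\ell$. Set $h(u)=\wt r(u\tau)$ for $u\ge u_0$, and $h(u)=\frac12\ln\frac1u$ for $u<u_0$. Then $\int_0^1h\le C+o(1)$, and so
\[
D\ge a\int_{u_0}^1e^{-2h(u)}\frac{du}u\ge a\bigl(\kappa(C+o(1))-u_0\bigr).
\]
Letting $\eta\to0$ and applying Theorem~\ref{thm:main}, we arrive at the following.

\begin{theorem}\label{thm:cap}
For fixed $S,\wt S>0$, as $R\uparrow C$,
\[
\EU(R)\sim\frac{\kappa(C)\,\wt S}{\ln\frac1{C-R}} .
\]
Hence $E(R)$ lies between $\frac25-o(1)$ and $1+o(1)$ times this quantity.
\end{theorem}

Since $\EFB(R)=O(C-R)$ by \eqref{eq:EFB}, the gain in Corollary~\ref{cor:four} is unbounded near capacity.

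\subsection{High SNR}
Let $\Psi(R)$ be the limit superior, as $n\to\infty$, of the largest value of $\min_{i\ne j}\frac12\|c_i-c_j\|^2$ over sets of $\lceil e^{nR}\rceil$ unit vectors in $\mathbb R^n$. This nonincreasing function is unknown. Shannon \cite{Shannon} showed that $\Psi(R)\ge1-\sqrt{1-e^{-2R}}$. The upper bound of \cite{KL} was recently improved \cite{OpenAI,Salmon}, but a gap remains. We show that $E(R)/\wt S$ approaches $\Psi(R)$ when $R$ is fixed and $S,\Delta\to\infty$. Let $\eta>0$ be small.

For achievability, let $\alpha=2R/C$, which tends to zero. Terminal A sends $W$ at rate $C/2$ in the first $\alpha N$ rounds. Terminal B echoes its decision in the next $n=(1-2\alpha)N$ rounds, using a spherical code of radius $\sqrt{n\wt S}$. Once $R/(1-2\alpha)<R+\eta$, there are arbitrarily large $n$ for which this code can have squared distances at least $2n\wt S\psi$, where $\psi=\Psi(R+\eta)-\eta$.

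Terminal A uses the remaining rounds to raise an alarm and retransmit, as in step (C), if its observation is farther than $2\sqrt n$ from the codeword of $W$. Alarms are exponentially rare. An undetected error requires feedback noise of norm at least $\sqrt n\,\bigl((2\wt S\psi)^{1/2}-2\bigr)$. The bound $\Pr(\|\boldsymbol Z\|^2\ge nv)\le e^{-n(v-1-\ln v)/2}$, valid for $v\ge1$, then gives $E(R)\ge(1-o(1))\wt S\psi$.

For the converse, apply Lemma~\ref{lem:cross} with all $\lambda_i=\wt\lambda_i=0$. Let $\T$ be the event that decoding is correct, $\|\wt X^N\|^2\le(1+\eta)N\wt S$ and $\|X^N\|^2\le8NS/\eta$. By Markov's inequality, $\Pr(\T)\ge\eta/4$ once $p_e\le\eta/8$. Hence $|T(\Xi)|\ge\eta M/8$ with probability at least $\eta/8$.

Points in a ball can be lifted to a sphere of the same radius in one more dimension without decreasing their distances. So for large $N$, any $\eta M/16$ messages of $T(\Xi)$ include a pair with
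\[
d(w,w')\le N\Bigl[(1+\eta)\wt S\bigl(\Psi(R-\eta)+\eta\bigr)+16S/\eta\Bigr].
\]
Removing such pairs one at a time produces at least $\eta M/32$ of them. By \eqref{eq:cross}, $E(R)$ is at most the expression in square brackets. Dividing by $\wt S$, taking the high-SNR limit and then letting $\eta\to0$, we obtain our last result.

\begin{theorem}\label{thm:sphere}
At every continuity point $R>0$ of $\Psi$, and thus for all but countably many rates,
\[
\lim_{S,\Delta\to\infty}\frac{E(R)}{\wt S}=\Psi(R).
\]
\end{theorem}

An exact formula for $E(R)$, valid for all SNRs, would therefore solve the asymptotic spherical code problem.

\end{document}
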